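\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs, bbm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\rk}{\op{rk}}
\newcommand{\dom}{\op{dom}}
\newcommand{\car}{\mathbbm{1}}
\newcommand{\scal}[2]{\langle #1 \,|\, #2 \rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conditionW}{Condition (W)}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

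\title{A Short Proof of Ponge's Tauberian Theorem for Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recent theorem of Ponge states that, for a $p$-summable spectral triple, the leading behaviour of the zeta functions $\Tr[a|D|^{-s}]$, or of the heat traces $\Tr[ae^{-tD^2}]$, implies Weyl laws for the operators $aD^2a$. We give a short proof by computing the moments of a Birman--Schwinger operator. The only commutator estimate needed is the resolvent identity. The hypotheses are also weakened, since no holomorphically closed subalgebra and no remainder estimate are required. The original proof went through two other theorems, a factorization lemma for fractional commutators and an enhanced Connes--Sukochev--Zanin lemma. Although we do not need them, we give short proofs of both, and we reach the endpoint weak Schatten class in each.
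\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}
In~\cite{Po:Part1} Ponge reduced semiclassical Weyl laws and Connes' integration formulas for a spectral triple to Weyl laws for the operators $aD^2a$. In the companion paper~\cite{Po:Part2} he obtained the latter from a Tauberian theorem, which is the last link in a chain of operator-theoretic results. Our purpose is to prove this theorem directly (Theorem~\ref{thm:Tauberian}). The whole argument is contained in Section~\ref{sec:Tauberian}. The two other main results of~\cite{Po:Part2} have applications of their own, and so we give separate short proofs of them as well (Theorems~\ref{thm:CSZ} and~\ref{thm:Factorization}). No result of~\cite{Po:Part1, Po:Part2} is used.

We fix a number $p>0$ and a unital $p$-summable spectral triple $(\sA,\sH,D)$; definitions are recalled in Section~\ref{sec:Prelim}. The norm closure of $\sA$ is written $\overline{\sA}$, its cone of positive invertible elements is written $\overline{\sA}_{++}$, and $\sA_{++}=\sA\cap\overline{\sA}_{++}$. Powers of $|D|$ are understood to vanish on $\ker D$. We write $\Pi_0$ for the orthogonal projection onto $\ker D$, and we put $F=D|D|^{-1}$.

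\subsection{Tauberian Theorem}
Fix a non-zero positive linear functional $\tau$ on $\overline{\sA}$. For $a\in\overline{\sA}_{++}$, let $\lambda_0(aD^2a)\leq\lambda_1(aD^2a)\leq\cdots$ be the positive eigenvalues of $aD^2a$, repeated according to multiplicity. The following condition was introduced in~\cite{Po:Part1}.

\begin{conditionW}
All the elements $a\in\sA_{++}$ satisfy
\begin{equation}\label{eq:W}
 \lim_{j\rightarrow\infty} j^{-\frac2p}\lambda_j\big(aD^2a\big)=\tau\big[a^{-p}\big]^{-\frac2p}.
\end{equation}
\end{conditionW}

Our main result is a short proof of the following statement.

\begin{theoremalph}[Tauberian Theorem]\label{thm:Tauberian}
Suppose that at least one of the two conditions below holds.
\begin{itemize}
 \item \textup{\textbf{Condition (Z$'$)}}. For each $b\in\sA$, the function $\Tr[b|D|^{-s}]-p\tau(b)(s-p)^{-1}$ extends continuously from $\Re s>p$ to $\Re s\geq p$.\smallskip
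 \item \textup{\textbf{Condition (H$'$)}}. For each $b\in\sA$, we have $t^{\frac p2}\Tr[be^{-tD^2}]\rightarrow\Gamma(1+\frac p2)\tau(b)$ as $t\rightarrow0^+$.
\end{itemize}
Then~\eqref{eq:W} holds for all $a\in\overline{\sA}_{++}$. In particular, Condition~\textup{(W)} holds.
\end{theoremalph}

This contains~\cite[Theorem~F]{Po:Part2}. Conditions~(Z) and~(H) of that theorem are the conditions above, imposed on all the elements of a holomorphically closed Fr\'echet subalgebra $\sB\supseteq\sA$ of $\overline{\sA}$, with the further requirement in~(H) that the convergence have a rate $\op{O}(t^\delta)$. An earlier Tauberian theorem is due to McDonald--Sukochev--Zanin~\cite{MSZ}. It has a different hypothesis, on the functions $\Tr[a^s|D|^{-s}]$, and requires $p>2$ and Lipschitz regularity.

To our knowledge, the proof in~\cite{Po:Part2} is the only one so far. Like that of~\cite{MSZ}, it applies Ikehara's theorem to the zeta function of the operator $a^{1/2}|D|^{-\alpha}a^{1/2}$. This function must therefore be controlled up to its critical line, which is achieved by means of double operator integrals and a holomorphic version of a lemma of Connes--Sukochev--Zanin. The perturbation theory of Birman--Solomyak then leads to $aD^2a$.

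We proceed in the opposite order. The classical Tauberian theorems are applied at the outset, to the functions in the hypotheses, and give a local Weyl law. After that no complex variable appears. Counting the eigenvalues of $aD^2a$ below $h^{-2}$ amounts to counting the eigenvalues above $1$ of
\begin{equation*}
 K_h=G_h^{\frac12}\big(1+a^{-2}\big)G_h^{\frac12}, \qquad G_h:=(1+h^2D^2)^{-1}.
\end{equation*}
The operators $K_h$ are uniformly bounded, so their eigenvalue distribution is determined by the traces of their high \emph{integer} powers. These traces are easy to compute, because $G_h$ commutes with $\overline{\sA}$ up to errors that tend to zero in operator norm.

The ingredients are classical. The passage to $K_h$ is the Birman--Schwinger principle, which is also used in~\cite{MSZ, Po:Part1}. Computing moments of almost commuting operators is the standard way to prove Szeg\H{o} limit theorems (see Widom~\cite{Wi}, Guillemin~\cite{Gu}, and Laptev--Safarov~\cite{LS}). The work closest to our method is that of Hekkelman--McDonald~\cite{HM}. They pass from heat traces to a local Weyl law as we do, and they adapt Widom's argument to the compressions of elements of $\sA$ to spectral subspaces of $D$. Heat kernel proofs of semiclassical asymptotics in commutative settings can be found, e.g., in~\cite{DY, Gun}. Our contribution is the observation that the moment method, applied to $K_h$, gives the whole of Theorem~\ref{thm:Tauberian}.

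\subsection{Enhanced CSZ Lemma}
The second result concerns the differences of powers studied by Connes--Sukochev--Zanin~\cite{CSZ} and Sukochev--Zanin~\cite{SZ}.

\begin{theoremalph}[Enhanced CSZ Lemma]\label{thm:CSZ}
Let $\alpha>0$ and $a\in\sA_{++}$. For $\Re s>1$, put
\begin{equation*}
 T(s)=\big(a^{\frac12}|D|^{-\alpha}a^{\frac12}\big)^s-|D|^{-\alpha s}a^s.
\end{equation*}
\begin{enumerate}
 \item[(i)] The operator $T(s)$ belongs to $\sL_{(\alpha\Re s+1)^{-1}p,\infty}$.
 \item[(ii)] For each $q>0$, the map $s\mapsto T(s)$ is holomorphic from $\{\Re s>\max(1,\alpha^{-1}(q^{-1}p-1))\}$ to $\sL_q$.
\end{enumerate}
\end{theoremalph}

For $\alpha\leq1$, part~(ii) is~\cite[Theorem~D]{Po:Part2}, and taking $q=1$ and the trace gives~\cite[Corollary~E]{Po:Part2}. Part~(i) improves~\cite[Theorem~C]{Po:Part2}, where $\alpha\leq1$ and the ideal is $\sL_{(\alpha s+1-\epsilon)^{-1}p,\infty}$ with $\epsilon>0$. As in~\cite{Po:Part2}, we use the integral formula of~\cite{CSZ, SZ}, of which we include a proof. The simplification is that we only estimate operator norms, after removing a subspace of finite dimension on each side. The Factorization Lemma is then replaced by the one-line identity~\eqref{eq:cutoff-identity}.

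\subsection{Factorization Lemma}
The same cutoffs give the remaining main result of~\cite{Po:Part2}.

\begin{theoremalph}[Factorization Lemma]\label{thm:Factorization}
Let $\alpha\geq0$ and $\beta,\gamma\in[0,1]$, and put $\sigma=1+\alpha-\beta-\gamma$. Suppose that $\sigma>0$, or that $\sigma=0$ and $\beta,\gamma<1$. Then some bounded linear map $\Phi:\sL(\sH)\rightarrow\sL(\sH)$ satisfies
\begin{equation}\label{eq:factorization}
 \big[|D|^{-\alpha},a\big]=|D|^{-\beta}\Phi\big([D,a]\big)|D|^{-\gamma}+|D|^{-\alpha-1}F[D,a]\Pi_0+\Pi_0[D,a]F|D|^{-\alpha-1}
\end{equation}
for all $a\in\sA$. When $\sigma>0$, the map $\Phi$ is bounded from $\sL(\sH)$ to $\sL_{\sigma^{-1}p,\infty}$.
\end{theoremalph}

This is~\cite[Theorem~A]{Po:Part2}, except that there $\alpha\leq1$, and for $\max(\beta,\gamma)=1$ only the ideals $\sL_{r,\infty}$ with $r>\sigma^{-1}p$ are obtained.

\subsection{Organization of the paper}
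Section~\ref{sec:Prelim} fixes the notation and states the classical facts that we quote. Theorem~\ref{thm:Tauberian} is proved in Section~\ref{sec:Tauberian}, and a reader interested only in that theorem may stop there. Section~\ref{sec:Cutoffs} contains two elementary lemmas on spectral cutoffs. From them we derive Theorem~\ref{thm:CSZ} in Section~\ref{sec:CSZ} and, independently, Theorem~\ref{thm:Factorization} in Section~\ref{sec:Factorization}.

\section{Preliminaries}\label{sec:Prelim}
Here we collect the background material. Inner products are linear in the second variable, and $C$ denotes a positive constant whose value may change from line to line.

\subsection{Schatten classes}
The singular values of a compact operator $T$ are
\begin{equation*}
 \mu_j(T)=\inf\{\|T-R\|;\ \rk R\leq j\},\qquad j\geq0.
\end{equation*}
For $q>0$, the ideals $\sL_q$ and $\sL_{q,\infty}$ are defined by the finiteness of the respective quasi-norms $\|T\|_q=(\sum\mu_j(T)^q)^{1/q}$ and $\|T\|_{q,\infty}=\sup_j(j+1)^{1/q}\mu_j(T)$. The ideal $\sL_{r,\infty}$ embeds continuously into $\sL_q$ when $r<q$. We use H\"older's inequality in the form $\|T_1\cdots T_k\|_1\leq\|T_1\|_k\cdots\|T_k\|_k$ (see~\cite{Si}). Holomorphy of a map with values in one of these ideals means complex differentiability for its quasi-norm.

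\subsection{Spectral triples}
Saying that $(\sA,\sH,D)$ is a unital $p$-summable spectral triple means the following. The algebra $\sA$ is a $*$-subalgebra of $\sL(\sH)$ containing the identity. The operator $D$ is unbounded and selfadjoint with compact resolvent, and $|D|^{-1}\in\sL_{p,\infty}$. Each $b\in\sA$ preserves $\dom D$ and has a bounded commutator $[D,b]$.

We put $P_\lambda=\car_{[0,\lambda]}(|D|)$ and $P_\lambda^\perp=1-P_\lambda$. By $p$-summability,
\begin{equation}\label{eq:rank}
 \Tr P_\lambda\leq C(1+\lambda)^p,\qquad\lambda\geq0.
\end{equation}
Being positive, $\tau$ is continuous, with $\tau(1)=\|\tau\|>0$. Hence $\tau(a)>0$ for all $a\in\overline{\sA}_{++}$.

If $a\in\overline{\sA}_{++}$, then $aD^2a$ is the selfadjoint operator associated with the form $\|Da\xi\|^2$ on $a^{-1}(\dom D)$. It has compact resolvent, since this form domain embeds compactly into $\sH$.

Let $A$ be a selfadjoint operator which is bounded from below and has discrete negative spectrum. We write $N^-(A)$ for its number of negative eigenvalues, counted with multiplicity. By the variational principle, $N^-(A)$ is the largest dimension of a subspace of the form domain on which the form of $A$ is negative definite.

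\subsection{Classical Tauberian theorems}
For the next statement see, e.g., \cite[Theorem~14.1]{Sh} and~\cite[Section~XIII.5]{Fe}.

\begin{proposition}[Ikehara, Karamata]\label{prop:classical}
Let $N:[0,\infty)\rightarrow[0,\infty)$ be non-decreasing, right-continuous, zero near $0$, and $\op{O}(\lambda^p)$ at infinity. Let $A>0$. Each of the following assumptions implies that $\lambda^{-p}N(\lambda)\rightarrow A$ as $\lambda\rightarrow\infty$.
\begin{enumerate}
 \item[(i)] The function $\int_0^\infty\lambda^{-s}dN(\lambda)-pA(s-p)^{-1}$ extends continuously from $\Re s>p$ to $\Re s\geq p$.
 \item[(ii)] We have $t^{\frac p2}\int_0^\infty e^{-t\lambda^2}dN(\lambda)\rightarrow\Gamma(1+\frac p2)A$ as $t\rightarrow0^+$.
\end{enumerate}
\end{proposition}

\section{Tauberian Theorem}\label{sec:Tauberian}
We now prove Theorem~\ref{thm:Tauberian}. Condition~(Z$'$) or Condition~(H$'$) is assumed in the whole section.

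\subsection{From Conditions (Z$'$) and (H$'$) to the local Weyl law}
The hypotheses are used only through the following lemma.

\begin{lemma}[compare~\cite{HM}]\label{lem:local}
If $b\in\overline{\sA}$, then $\lambda^{-p}\Tr[bP_\lambda]\rightarrow\tau(b)$ as $\lambda\rightarrow\infty$.
\end{lemma}
\begin{proof}
For $b\in\sA_{++}$, the function $N(\lambda)=\Tr[b(P_\lambda-\Pi_0)]$ is non-decreasing, and
\begin{equation*}
 \int_0^\infty\lambda^{-s}dN(\lambda)=\Tr\big[b|D|^{-s}\big],\qquad
 \int_0^\infty e^{-t\lambda^2}dN(\lambda)=\Tr\big[be^{-tD^2}\big]-\Tr[b\Pi_0].
\end{equation*}
Proposition~\ref{prop:classical} with $A=\tau(b)$ gives the result for such $b$. These elements span $\sA$. By~\eqref{eq:rank} the functionals $b\mapsto\lambda^{-p}\Tr[bP_\lambda]$, $\lambda\geq1$, are uniformly bounded, so the result extends to $\overline{\sA}$.
\end{proof}

For $0<h\leq1$, put $G_h=(1+h^2D^2)^{-1}$.

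\begin{lemma}\label{lem:Gh}
Let $b\in\overline{\sA}$, and let $n>p/2$ be an integer. Then $G_h^n$ is trace-class and, as $h\rightarrow0^+$,
\begin{equation*}
 \big\|[G_h,b]\big\|\longrightarrow0,\qquad
 h^p\Tr\big[bG_h^n\big]\longrightarrow\tau(b)\int_0^\infty(1+u^2)^{-n}\,d(u^p).
\end{equation*}
\end{lemma}
\begin{proof}
The operator $G_h$ is the average of the two contractions $R_\pm=(1\pm ihD)^{-1}$. If $b\in\sA$, then $[R_\pm,b]=\mp ihR_\pm[D,b]R_\pm$, and so $\|[G_h,b]\|\leq h\|[D,b]\|$. Since $\|G_h\|\leq1$, the first limit follows by density.

Put $\phi(u)=(1+u^2)^{-n}$. On each eigenvector of $D$ we have $G_h^n=-\int_0^\infty\phi'(u)P_{u/h}\,du$. By~\eqref{eq:rank} we have $h^p\Tr P_{u/h}\leq C(1+u)^p$, and $(1+u)^p\phi'(u)$ is integrable. Thus $G_h^n$ is trace-class, and Lemma~\ref{lem:local} and dominated convergence give
\begin{equation*}
 h^p\Tr\big[bG_h^n\big]=-\int_0^\infty\phi'(u)\,h^p\Tr\big[bP_{u/h}\big]du\longrightarrow-\tau(b)\int_0^\infty\phi'(u)u^p\,du.
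\end{equation*}
An integration by parts yields the second limit.
\end{proof}

\subsection{From the local Weyl law to the semiclassical Weyl law}
The next proposition is the heart of the proof. Its conclusion is the semiclassical Weyl law, which in~\cite{Po:Part1} is deduced from Condition~(W). Here it comes first.

\begin{proposition}\label{prop:semiclassical}
If $V=V^*\in\overline{\sA}$ has positive part $V_+$, then
\begin{equation*}
 \lim_{h\rightarrow0^+}h^pN^-\big(h^2D^2-V\big)=\tau\big[V_+^{p/2}\big].
\end{equation*}
\end{proposition}
\begin{proof}
Put $W=1+V$ and $K_h=G_h^{1/2}WG_h^{1/2}$, and let $\nu_h=h^p\sum\delta_\kappa$, where $\kappa$ runs through the non-zero eigenvalues of the compact selfadjoint operator $K_h$, with multiplicity. The substitution $\eta=G_h^{1/2}\zeta$ is a bijection from $\sH$ onto $\dom D$, under which
\begin{equation*}
 h^2\|D\eta\|^2-\scal{\eta}{V\eta}=\|\zeta\|^2-\scal{\zeta}{K_h\zeta}.
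\end{equation*}
The variational principle therefore gives
\begin{equation}\label{eq:BS}
 h^pN^-\big(h^2D^2-V\big)=h^pN^-(1-K_h)=\nu_h\big((1,\infty)\big).
\end{equation}

We compute the moments of $\nu_h$. Fix an even integer $m>1+p/2$, and let $n\geq m$. We have $\Tr[K_h^n]=\Tr[(WG_h)^n]$, together with the telescoping identity
\begin{equation*}
 (WG_h)^n-W^nG_h^n=\sum_{k=1}^{n-1}(WG_h)^{n-1-k}\,W\,[G_h,W^k]\,G_h^k.
\end{equation*}
Each summand contains $n-1$ factors $G_h$ outside the commutator. By H\"older's inequality its trace norm is at most $\|W\|^{n-k}\,\|[G_h,W^k]\|\,\Tr[G_h^{n-1}]$, which is $\op{o}(h^{-p})$ by Lemma~\ref{lem:Gh}. Applying that lemma to $b=W^n$, we get
\begin{equation}\label{eq:moments}
 \int x^n\,d\nu_h(x)=h^p\Tr\big[K_h^n\big]\longrightarrow\tau[W^n]\int_0^\infty(1+u^2)^{-n}\,d(u^p)=\int x^n\,d\nu(x).
\end{equation}
Here $\nu$ is the image of $d\mu(w)\,d(u^p)$ under the map $(w,u)\mapsto w(1+u^2)^{-1}$, and $\mu$ is the positive measure on $\Sp(W)$ such that $\int g\,d\mu=\tau[g(W)]$ for continuous $g$.

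The finite positive measures $x^m\nu_h$ and $x^m\nu$ are carried by $[-\|W\|,\|W\|]$. By~\eqref{eq:moments} and the Weierstrass approximation theorem, $x^m\nu_h$ converges weakly to $x^m\nu$. The function $x^{-m}\car_{(1,\infty)}(x)$ is bounded and is continuous away from $x=1$. Moreover $\nu(\{1\})=0$, since for each $w$ at most one $u\geq0$ solves $w=1+u^2$. It follows that
\begin{equation*}
 \nu_h\big((1,\infty)\big)\longrightarrow\nu\big((1,\infty)\big)=\iint_{u^2<w-1}d(u^p)\,d\mu(w)=\int(w-1)_+^{p/2}\,d\mu(w)=\tau\big[V_+^{p/2}\big].
\end{equation*}
In view of~\eqref{eq:BS}, this is the desired limit.
\end{proof}

\subsection{Proof of the Tauberian Theorem}
Let $a\in\overline{\sA}_{++}$. The substitution $\eta=a\xi$ turns the form $h^2\|Da\xi\|^2-\|\xi\|^2$ into $h^2\|D\eta\|^2-\scal{\eta}{a^{-2}\eta}$. Hence
\begin{equation*}
 N^-\big(aD^2a-h^{-2}\big)=N^-\big(h^2D^2-a^{-2}\big).
\end{equation*}
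Apply Proposition~\ref{prop:semiclassical} with $V=a^{-2}$ and $h=\lambda^{-1/2}$. As the kernel of $aD^2a$ has finite dimension, we obtain
\begin{equation*}
 \#\big\{j;\ \lambda_j(aD^2a)<\lambda\big\}\sim\tau\big[a^{-p}\big]\lambda^{\frac p2}\qquad\text{as }\lambda\rightarrow\infty.
\end{equation*}
Since $\tau[a^{-p}]>0$, this is equivalent to~\eqref{eq:W}, and Theorem~\ref{thm:Tauberian} follows.\hfill$\Box$

\section{Spectral Cutoffs}\label{sec:Cutoffs}
The remaining sections make no use of $\tau$ or of Section~\ref{sec:Tauberian}. They rest on two standard facts. The first one reduces weak Schatten estimates to estimates in a genuine norm.

Let $Q_\lambda$, $\lambda\geq1$, be orthogonal projections such that $\rk Q_\lambda\leq C\lambda^p$, and put $Q_\lambda^\perp=1-Q_\lambda$. For $\sigma>0$ and $T\in\sL(\sH)$, define
\begin{equation}\label{eq:tail-norm}
 \|T\|_{(\sigma)}=\|T\|+\sup_{\lambda\geq1}\lambda^\sigma\big\|P_\lambda^\perp TQ_\lambda^\perp\big\|.
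\end{equation}

\begin{lemma}\label{lem:tail}
If $\|T\|_{(\sigma)}<\infty$, then $T\in\sL_{\sigma^{-1}p,\infty}$, and $\|T\|_{\sigma^{-1}p,\infty}\leq C\|T\|_{(\sigma)}$ with $C$ independent of $T$.
\end{lemma}
\begin{proof}
By~\eqref{eq:rank}, the operator $T-P_\lambda^\perp TQ_\lambda^\perp=P_\lambda T+P_\lambda^\perp TQ_\lambda$ has rank at most $C_0\lambda^p$, for some constant $C_0$. For $j\geq C_0$, the choice $\lambda=(j/C_0)^{1/p}$ gives $\mu_j(T)\leq(j/C_0)^{-\sigma/p}\|T\|_{(\sigma)}$. For $j<C_0$ we use $\mu_j(T)\leq\|T\|$.
\end{proof}

The second fact is the usual Fourier bound for commutators (see, e.g., \cite[Section~3.2]{BR}), which is the most elementary instance of a double operator integral~\cite{BS}. By the \emph{$(x,y)$-entries} of an operator $T$ we mean the numbers $\scal{\xi}{T\eta}$, where $D\xi=x\xi$ and $D\eta=y\eta$. They determine $T$. Divided differences are read as derivatives when $x=y$.

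\begin{lemma}\label{lem:Fourier}
Let $g\in C^\infty(\R)$ be bounded, with $g',g''\in L^2(\R)$. For each $\lambda>0$, multiplication of the $(x,y)$-entries by $(g(x/\lambda)-g(y/\lambda))/(x-y)$ defines a linear map $\Gamma_{g,\lambda}$ on $\sL(\sH)$ of norm at most $C_g\lambda^{-1}$. In particular,
\begin{equation}\label{eq:Fourier}
 \big\|[g(D/\lambda),b]\big\|\leq C_g\lambda^{-1}\big\|[D,b]\big\|,\qquad b\in\sA.
\end{equation}
\end{lemma}
\begin{proof}
Write $g'(x)=\int e^{itx}\phi(t)dt$. Then $(1+|t|)\phi\in L^2(\R)$, and so $C_g:=\|\phi\|_{L^1}$ is finite. The weak integral
\begin{equation*}
 \Gamma_{g,\lambda}(T)=\lambda^{-1}\int_\R\int_0^1\phi(t)\,e^{i\theta tD/\lambda}\,T\,e^{i(1-\theta)tD/\lambda}\,d\theta\,dt
\end{equation*}
has norm at most $C_g\lambda^{-1}\|T\|$. It multiplies the $(x,y)$-entries of $T$ by $\lambda^{-1}\int_0^1g'((\theta x+(1-\theta)y)/\lambda)d\theta$, which is the required divided difference. Comparing entries gives $[g(D/\lambda),b]=\Gamma_{g,\lambda}([D,b])$.
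\end{proof}

From now on $\chi\in C_c^\infty(-1,1)$ is a fixed real function equal to $1$ near $0$. Given $\alpha\geq0$, we put
\begin{equation*}
 X=|D|^{-\alpha},\qquad f(x)=|x|^{-\alpha}\big(1-\chi(x)\big).
\end{equation*}
Lemma~\ref{lem:Fourier} applies to both $f$ and $\chi$.

\section{Enhanced CSZ Lemma}\label{sec:CSZ}
We turn to Theorem~\ref{thm:CSZ}. Let $\alpha>0$ and $a\in\sA_{++}$, and put $Y=a^{1/2}Xa^{1/2}$, so that $T(s)=Y^s-X^sa^s$. For $\Re z\geq0$, the powers $X^z$ and $Y^z$ are taken to be zero on $\ker X$ and $\ker Y$, respectively.

Define $Q_\lambda$ by $Q_\lambda^\perp=\car_{(0,\lambda^{-\alpha})}(Y)$. The space $\ker Y=a^{-1/2}\ker D$ has finite dimension and $Y\in\sL_{\alpha^{-1}p,\infty}$, so $\rk Q_\lambda\leq C\lambda^p$ for $\lambda\geq1$. We use the norms~\eqref{eq:tail-norm} attached to these projections. Note that
\begin{equation}\label{eq:powers}
 \big\|P_\lambda^\perp X^z\big\|\leq\lambda^{-\alpha\Re z},\qquad\big\|Y^zQ_\lambda^\perp\big\|\leq\lambda^{-\alpha\Re z},\qquad\Re z\geq0.
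\end{equation}

\subsection{Auxiliary lemmas}
The first lemma takes over the role played in~\cite{Po:Part2} by the Factorization Lemma. The idea of trading a factor $X$ on the right for a factor $Y$ comes from that paper.

\begin{lemma}\label{lem:commutator}
For each $c>0$ there is a constant $C$ such that
\begin{equation*}
 \big\|P_\lambda^\perp[X,a^z]a^{\frac12}Q_\lambda^\perp\big\|\leq C|z|\lambda^{-\alpha-1},\qquad\lambda\geq1,\quad|\Re z|\leq c.
\end{equation*}
\end{lemma}
\begin{proof}
We have $X=\lambda^{-\alpha}f(D/\lambda)+\chi(D/\lambda)X$ and $P_\lambda^\perp\chi(D/\lambda)=0$. Hence every bounded operator $b$ satisfies
\begin{equation}\label{eq:cutoff-identity}
 P_\lambda^\perp[X,b]=P_\lambda^\perp\Big(\lambda^{-\alpha}\big[f(D/\lambda),b\big]+\big[\chi(D/\lambda),b\big]X\Big).
\end{equation}
Moreover, $Xa^{1/2}Q_\lambda^\perp=a^{-1/2}YQ_\lambda^\perp$ has norm at most $C\lambda^{-\alpha}$. It thus suffices to show that $\|[B,a^z]\|\leq C|z|\lambda^{-1}$ for $B=f(D/\lambda)$ and for $B=\chi(D/\lambda)$.

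Expanding $\log a$ in powers of $1-\|a\|^{-1}a$ gives $\|[B,\log a]\|\leq\|a^{-1}\|\,\|[B,a]\|$, and this is at most $C\lambda^{-1}$ by~\eqref{eq:Fourier}. The required bound now follows from Duhamel's formula,
\begin{equation*}
 [B,a^z]=z\int_0^1a^{(1-\theta)z}[B,\log a]\,a^{\theta z}\,d\theta.\qedhere
\end{equation*}
\end{proof}

The second lemma is the integral formula of~\cite[Lemma~5.2]{CSZ} and~\cite[Theorem~5.2.1]{SZ}, in the weak form that we need. The function $k_s$ in its proof is taken from those papers. For $0\leq\Re z\leq\Re s-1$, put
\begin{equation*}
 S_s(z)=X^z\big[X,a^{z+\frac12}\big]a^{\frac12}\,Y^{s-1-z}.
\end{equation*}

\begin{lemma}[Connes--Sukochev--Zanin]\label{lem:formula}
There are complex measures $\omega_s$ on $\R$, $\Re s>1$, such that $\int(1+|t|)\,d|\omega_s|(t)$ is locally bounded in $s$ and, for all $\xi\perp\ker X$ and $\eta\perp\ker Y$,
\begin{equation}\label{eq:formula}
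 \scal{\xi}{T(s)\eta}=-\int_\R\big\langle\xi\,\big|\,\big(S_s(it)+S_s(s-1+it)\big)\eta\big\rangle\,d\omega_s(t).
\end{equation}
\end{lemma}
\begin{proof}
The function
\begin{equation*}
 k_s(u)=\frac{e^{su}-1}{(e^u-1)(1+e^{(s-1)u})},\qquad\Re s>1,\quad u\in\R,
\end{equation*}
is smooth in $(s,u)$ and even in $u$. With $v=e^u$ and $w=e^{(s-1)u}$ we have $k_s(u)-1=(v-w)(1-v)^{-1}(1+w)^{-1}$. Thus $k_s-1$ and all its $u$-derivatives decay exponentially as $u\rightarrow-\infty$, and hence as $|u|\rightarrow\infty$, locally uniformly in $s$. It follows that $k_s(u)=\int e^{itu}d\omega_s(t)$, where $\omega_s$ is the sum of $\delta_0$ and a Schwartz density, and $\omega_s$ satisfies the stated bound. By the definition of $k_s$,
\begin{equation}\label{eq:scalar}
 e^{su}-1=\int_\R\big(e^{itu}+e^{(s-1+it)u}\big)(e^u-1)\,d\omega_s(t).
\end{equation}

Both sides of~\eqref{eq:formula} are bounded sesquilinear forms, so we may assume that $X\xi=x\xi$ and $Y\eta=y\eta$ with $x,y>0$. Put $L=\log(xy^{-1}a)$ and $m(z)=y^s\scal{\xi}{e^{zL}\eta}=x^zy^{s-z}\scal{\xi}{a^z\eta}$. Since $[X,a^{z+1/2}]a^{1/2}=Xa^{z+1}-a^zY$, we have
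\begin{equation*}
 \scal{\xi}{S_s(z)\eta}=m(z+1)-m(z),\qquad\scal{\xi}{T(s)\eta}=m(0)-m(s).
\end{equation*}
Substituting the bounded selfadjoint operator $L$ for $u$ in~\eqref{eq:scalar} therefore gives~\eqref{eq:formula}.
\end{proof}

\subsection{Proof of the Enhanced CSZ Lemma}
The projection $P_\lambda^\perp$ commutes with $X$, and $Q_\lambda^\perp$ commutes with $Y$. By~\eqref{eq:powers} and Lemma~\ref{lem:commutator}, for $z=it$ and for $z=s-1+it$ we have
\begin{equation*}
 \big\|P_\lambda^\perp S_s(z)Q_\lambda^\perp\big\|\leq C(1+|t|)\,\lambda^{-\alpha(\Re s-1)}\lambda^{-\alpha-1},
\end{equation*}
where $C$ is locally uniform in $s$. The ranges of $P_\lambda^\perp$ and $Q_\lambda^\perp$ are orthogonal to $\ker X$ and $\ker Y$, respectively. Lemma~\ref{lem:formula} thus gives, again locally uniformly in $s$,
\begin{equation}\label{eq:main-tail}
 \big\|P_\lambda^\perp T(s)Q_\lambda^\perp\big\|\leq C\lambda^{-\alpha\Re s-1},\qquad\lambda\geq1.
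\end{equation}
Part~(i) follows from Lemma~\ref{lem:tail}.

For part~(ii), let $c>\max(1,\alpha^{-1}(q^{-1}p-1))$ and put $\sigma=\alpha c+1$. Then $\sigma^{-1}p<q$, so $\|\cdot\|_q\leq C\|\cdot\|_{(\sigma)}$ by Lemma~\ref{lem:tail}. The map $T(s)$ is holomorphic in operator norm. Let $\sum T_n(s-s_0)^n$ be its Taylor series at a point with $\Re s_0>c$, and let $0<r<\Re s_0-c$. By~\eqref{eq:main-tail}, $\|T(s)\|_{(\sigma)}$ is bounded on the circle $|s-s_0|=r$. Cauchy's inequalities, applied to $T(s)$ and to each $P_\lambda^\perp T(s)Q_\lambda^\perp$, give $\|T_n\|_{(\sigma)}\leq Cr^{-n}$. Hence
\begin{equation*}
 \big\|T(s)-T_0-(s-s_0)T_1\big\|_{(\sigma)}=\op{O}\big(|s-s_0|^2\big),
\end{equation*}
and $T(s)$ is differentiable at $s_0$ in $\sL_q$. As $c$ is arbitrary, this proves Theorem~\ref{thm:CSZ}.\hfill$\Box$

\section{Factorization Lemma}\label{sec:Factorization}
It remains to prove Theorem~\ref{thm:Factorization}, which we do by a dyadic decomposition. Choose $r_0\in(0,1]$ smaller than every positive eigenvalue of $|D|$, and put
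\begin{equation*}
 r_k=2^kr_0,\qquad U_k=P_{r_k}^\perp,\qquad E_k=U_k-U_{k+1},\qquad k\geq0.
\end{equation*}
Thus $U_0=1-\Pi_0=\sum E_k$. For $T\in\sL(\sH)$, define $M(T)=r_0^{-\alpha}U_0\Gamma_{f,r_0}(T)U_0$. The map $M$ multiplies the $(x,y)$-entries by $(|x|^{-\alpha}-|y|^{-\alpha})/(x-y)$ if $xy\neq0$, and by $0$ otherwise. In particular, $M(T)^*=M(T^*)$, and
\begin{equation}\label{eq:M}
 M\big([D,a]\big)=U_0[X,a]U_0,\qquad a\in\sA.
\end{equation}

\begin{lemma}\label{lem:column}
For all $k\geq0$ and $T\in\sL(\sH)$, we have $\|DU_kM(T)E_k\|\leq Cr_k^{-\alpha}\|T\|$.
\end{lemma}
\begin{proof}
For $|x|\geq r_k$ we have $|x|^{-\alpha}=r_k^{-\alpha}f(x/r_k)$. Hence $U_kM(T)U_k=r_k^{-\alpha}U_k\Gamma_{f,r_k}(T)U_k$, which has norm at most $Cr_k^{-\alpha-1}\|T\|$ by Lemma~\ref{lem:Fourier}. Comparing entries shows that $U_kM(T)E_k$ takes its values in $\dom D$, and that
\begin{equation*}
 DU_kM(T)E_k=U_kM(T)U_k\,DE_k+U_k[X,T]E_k.
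\end{equation*}
Now use $\|DE_k\|\leq2r_k$ and $\|U_k[X,T]E_k\|\leq2r_k^{-\alpha}\|T\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Factorization}]
Define $\Phi(T)=|D|^\beta M(T)|D|^\gamma$, at first as a sesquilinear form on the linear span of the eigenvectors of $D$. For $j\geq k$ we have $\||D|^{\beta-1}U_j\|\leq r_j^{\beta-1}$ and $\||D|^\gamma E_k\|\leq(2r_k)^\gamma$. Lemma~\ref{lem:column} then gives the first of the inequalities
\begin{equation}\label{eq:blocks}
 \|U_j\Phi(T)E_k\|\leq C2^{-(1-\beta)(j-k)}r_k^{-\sigma}\|T\|,\qquad
 \|E_k\Phi(T)U_j\|\leq C2^{-(1-\gamma)(j-k)}r_k^{-\sigma}\|T\|.
\end{equation}
The second one follows by taking adjoints and exchanging $\beta$ and $\gamma$.

Suppose that $\sigma>0$. For each $m\geq0$ we have
\begin{equation*}
 U_m\Phi(T)U_m=\sum_{k\geq m}\big(U_k\Phi(T)E_k+E_k\Phi(T)U_{k+1}\big),
\end{equation*}
and so $\|U_m\Phi(T)U_m\|\leq Cr_m^{-\sigma}\|T\|$ by~\eqref{eq:blocks}. The case $m=0$ shows that $\Phi$ is bounded on $\sL(\sH)$. Given $\lambda\geq1$, we choose $m$ with $r_m\leq\lambda<2r_m$ and find that $\|P_\lambda^\perp\Phi(T)P_\lambda^\perp\|\leq C\lambda^{-\sigma}\|T\|$. By Lemma~\ref{lem:tail} with $Q_\lambda=P_\lambda$, the map $\Phi$ is bounded into $\sL_{\sigma^{-1}p,\infty}$.

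Suppose instead that $\sigma=0$ and $\kappa:=1-\max(\beta,\gamma)>0$. For $d\in\Z$, the blocks $E_j\Phi(T)E_k$ with $j-k=d$ have mutually orthogonal supports and mutually orthogonal ranges. By~\eqref{eq:blocks} their sum has norm at most $C2^{-\kappa|d|}\|T\|$. Summing over $d$ shows that $\Phi$ is bounded on $\sL(\sH)$.

In both cases~\eqref{eq:M} gives $|D|^{-\beta}\Phi([D,a])|D|^{-\gamma}=U_0[X,a]U_0$. The rest of the commutator is $[X,a]-U_0[X,a]U_0=Xa\Pi_0-\Pi_0aX$, and it is handled as in~\cite{Po:Part2}. Since $X=|D|^{-\alpha-1}FD$ on $\dom D$ and $D\Pi_0=0$, we have
\begin{equation*}
 Xa\Pi_0=|D|^{-\alpha-1}F[D,a]\Pi_0,\qquad-\Pi_0aX=\Pi_0[D,a]F|D|^{-\alpha-1}.
\end{equation*}
Adding the three terms gives~\eqref{eq:factorization}.
\end{proof}

\end{document}
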